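\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\tPic}{\widetilde{\mathrm{Pic}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{Geometric Beilinson--Bloch heights via linking numbers and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

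\begin{document}
\maketitle

\begin{abstract}
Let $X\to S$ be a smooth projective family over a smooth quasi-projective complex variety. Song constructed a height pairing of fiberwise homologically trivial cycles with values in the geometric adelic line bundles on $S$. We give a short proof of his theorem which uses neither Berkovich spaces nor the asymptotic results of Pearlstein and Brosnan--Pearlstein. They are replaced by an $L^2$ inequality, Stokes' theorem and the convexity of a torus average. The comparison with the Beilinson--Bloch height follows from the same computation.
\end{abstract}

\tableofcontents

\section{Introduction}

Beilinson \cite{Bei} and Bloch \cite{Blo} proposed a height pairing for homologically trivial cycles. Hain \cite{Hai90} showed that in a family its archimedean part is governed by a hermitian line bundle, the biextension bundle. The singularities of the metric were determined over a curve by Lear \cite{Lea} and Pearlstein \cite{Pea}, and were studied over an arbitrary base by Brosnan and Pearlstein \cite{BP}. Song \cite{Son} proved that one geometric adelic line bundle, in the sense of Yuan and Zhang \cite{YZ}, records these singularities along all curves at once.

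Song's proof has two inputs. The first is his description of adelic divisors by functions on a Berkovich space, combined with Thuillier's retraction to a dual complex. The second is quoted from \cite{BP}: the biextension bundle is algebraic, the growth rate of its metric along an arc depends only on the orders of contact with the boundary, and this rate is continuous on the closed cone of contact orders. These facts rest on admissible variations of mixed Hodge structure and on the $\mathrm{SL}_2$-orbit theorem of \cite{Pea}.

Here we prove the theorem without either input. Apart from Hain's construction, which enters the statement, we use textbook complex and algebraic geometry, Green forms, the local and global invariant cycle theorems, and two basic facts about weights from \cite{Del74}.

\subsection{Height pairing of differential forms}

We first replace the two cycles by smooth forms $\alpha,\alpha'$ representing their classes on a compactification of $X$. On a fiber $X_s$ write $\alpha=dd^c\phi$. The difficult part of the height is the function $\int_{X_s}\phi\wedge\alpha'$, and Theorem \ref{ThmSlope} describes its growth. The proof consists of three observations.
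\begin{enumerate}
\item If $\alpha=d\beta$ and $\alpha'=d\beta'$, this integral is at most $2\pi\|\beta\|_{L^2}\|\beta'\|_{L^2}$ in absolute value. The constant does not depend on the fiber, so the bound survives degeneration. It gives logarithmic asymptotics along every arc.
\item The coefficient of the logarithm is a linking number in the part of $X$ lying over a small loop. So it depends only on the homotopy class of the loop, that is, on the contact orders.
\item The height is locally a difference of two plurisubharmonic functions of the same kind. For each of them the coefficient is the recession function of a convex function, and is therefore continuous on the closed cone.
\end{enumerate}

These ideas have precedents. For families of curves over a disc, Cao \cite{Cao} studied the pairing of forms and obtained a continuous error term by spectral methods; we need only a bounded one. The description of local heights as linking numbers, and their computation by vertical corrections, are due to Beilinson \cite{Bei}. Nakayama \cite{Nak} identified the coefficient with Beilinson's index in general, using \cite{BP}; see also Chen \cite{Che}. The positivity in the third step is a version of Hain's semipositivity theorem \cite{Hai13}. The convexity argument comes from Kiselman's directional Lelong numbers \cite{Kis}, and recession functions are used for toroidal metrics in \cite{BBHJ}.

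\subsection{Adelic line bundles and curves}

Section \ref{SecAdelic} proves two algebraic facts directly. A continuous homogeneous function of the contact orders defines an adelic divisor, and an adelic line bundle is determined by its pull-backs to curves. The plan of passing from growth rates to an adelic divisor is Song's, as is the use of the Stone--Weierstrass theorem, for which he follows Gubler \cite{Gub}. We apply that theorem on a finite simplicial complex. The second fact extends \cite[Lemma 4.11]{Son} from boundary divisors to classes of line bundles.

\subsection{Beilinson--Bloch height}

Let $S$ be a smooth quasi-projective variety over $\CC$, let $\pi:X\to S$ be smooth and projective of relative dimension $n$, and let $p+q=n+1$. We assume $p,q\geqslant1$, since otherwise the pairing is zero. Write $CH^p_{\hom}(X/S)$ for the group of classes in $CH^p(X)$ which are homologically trivial on every fiber, and $\bar L_{Z,W}$ for Hain's hermitian line bundle. The main result is \cite[Theorems 1.4 and 6.5]{Son}.

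\begin{theorem}[Song; see \S\ref{SecProof}]\label{ThmMain}
There is a unique system of pairings
\[
CH^p_{\hom}(X/S)\times CH^q_{\hom}(X/S)\to\tPic(S/\CC),\qquad (Z,W)\mapsto\tilde L_{Z,W},
\]
such that
\begin{enumerate}
\item[(1)] the pairings commute with pull-back by all morphisms $S'\to S$ of smooth quasi-projective varieties;
\item[(2)] if $\dim S=1$, then $\tilde L_{Z,W}$ is the Lear extension of $\bar L_{Z,W}$.
\end{enumerate}
The pairings are bilinear, and they parametrize the asymptotic height:
\begin{enumerate}
\item[(3)] if $Z,W$ are flat cycles with disjoint supports over a dense open set $U\subset S$, then $\tilde L_{Z,W}|_U=\OO(E)$ for an adelic divisor $E$ on $U$ with zero integral part, such that every arc $f$ in $U$ satisfies
\[
\pair{Z_{f(t)},W_{f(t)}}_{\mathrm{ar}}=-\ord_f(E)\log|t|+O(1).
\]
\end{enumerate}
\end{theorem}

Arcs are defined in \S\ref{SecPrelim}, and $\ord_f$ and Lear extensions in \S\ref{SecAdelic}. The formula in (3) is the defining property of the function $\mu(V)$ in \cite[Property 18]{BP}, so $\ord_f(E)$ is the value of $\mu(V)$ at the contact orders of $f$. Song works with classes of flat cycles. Our proof treats each pair $(Z,W)$ separately, so it gives uniqueness on that subgroup too. The direct limit over open subsets of $S$ is his pairing on the generic fiber. His comparison with the Beilinson--Bloch height is Theorem \ref{ThmBB} below.

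\section{Height pairing of differential forms}

\subsection{Preliminaries}\label{SecPrelim}

We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$, so that $dd^c\log|t|=\delta_0$.

Let $F$ be a compact K\"ahler manifold of dimension $n$, and let $\alpha,\alpha'$ be exact real forms on $F$ of types $(p,p)$ and $(q,q)$. Write $\alpha=dd^c\phi$ and $\alpha'=dd^c\phi'$, and define
\[
\pair{\alpha,\alpha'}=\int_F\phi\wedge\alpha'=\int_F\alpha\wedge\phi'.
\]
The second equality shows that the choices of $\phi$ and $\phi'$ do not matter.

\begin{lemma}\label{LemEnergy}
If $\alpha=d\beta$ and $\alpha'=d\beta'$, then $|\pair{\alpha,\alpha'}|\leqslant2\pi\|\beta\|_{L^2}\|\beta'\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $G$ be the Green operator and take $\phi=-2\pi\Lambda G\alpha$. Since $d^c\alpha=0$, the K\"ahler identity $d^*=2\pi[\Lambda,d^c]$ gives $d^c\phi=d^*G\alpha=d^*dG\beta$. Thus $dd^c\phi=\alpha$, and $d^c\phi$ is the orthogonal projection of $\beta$ to the image of $d^*$. As $\partial\phi$ and $\bar\partial\phi$ are orthogonal, $\|d\phi\|=2\pi\|d^c\phi\|\leqslant2\pi\|\beta\|$. Apply the Cauchy--Schwarz inequality to $\pair{\alpha,\alpha'}=-\int_F d\phi\wedge\beta'$.
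\end{proof}

Fix a smooth projective compactification $\bar S$ of $S$ whose boundary $B$ is a simple normal crossing divisor. A \emph{pair} over $S$ consists of
\begin{itemize}
\item a smooth projective morphism $\pi:X\to S$ of some relative dimension $n$, with $X$ not necessarily connected;
\item a smooth projective compactification $\bar X$ to which $\pi$ extends as $\bar\pi:\bar X\to\bar S$;
\item smooth closed real forms $\alpha,\alpha'$ on $\bar X$ of types $(p,p)$ and $(q,q)$, with $p+q=n+1$, which are exact on $X_s$ for all $s\in S$.
\end{itemize}
We give the fibers the metric induced by a K\"ahler form $\kappa$ on $\bar X$. Their Green operators vary smoothly, because their Betti numbers are constant. Hence there is a smooth real $(p-1,p-1)$-form $\phi$ on $X$ with $\alpha=dd^c\phi$ on every fiber, and $\pair{\alpha,\alpha'}=\pi_*(\phi\wedge\alpha')$ is a smooth function on $S$.

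An \emph{arc} in $S$ is a morphism $f:C\to S$ from a smooth algebraic curve, together with a point $c$ of its smooth completion $\bar C$ and a local coordinate $t$ at $c$. Its \emph{center} is the image of $c$ in $\bar S$.

Near a point of $\bar S$, choose algebraic \'etale coordinates $z_1,\dots,z_d$ vanishing at that point, with $B=\{z_1\cdots z_r=0\}$. After scaling, they identify an analytic neighborhood $P$ with the polydisc of radius $2$. We call $P$ a \emph{chart}. An arc centered in $P$ has contact orders $m(f)=(\ord_c f^*z_i)_{i\leqslant r}\in\Z^r_{\geqslant0}$.

\begin{theorem}\label{ThmSlope}
Let $(\alpha,\alpha')$ be a pair, $P$ a chart, and $u$ a real distribution on $P$ with $dd^cu=\bar\pi_*(\alpha\wedge\alpha')$. Put $H=u-\pair{\alpha,\alpha'}$, a smooth function on $P\cap S$. There is a continuous function $\mu:\R^r_{\geqslant0}\to\R$, homogeneous of degree one, such that every arc $f$ centered in $P$ satisfies
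\[
H(f(t))=-\mu(m(f))\log|t|+O(1).
\]
\end{theorem}

The bound in $O(1)$ may depend on the arc. A potential $u$ always exists, since $P$ is a polydisc.

\subsection{Degeneration over a curve}\label{SecCurve}

In this subsection $(\alpha,\alpha')$ is a pair over a curve $C$. Fix $c\in\bar C$ with coordinate $t$, and put
\[
Y=\bar\pi^{-1}(c),\qquad N=\bar\pi^{-1}\{|t|\leqslant\varepsilon\},\qquad M=\partial N.
\]
We take $\varepsilon$ small, so that $N$ retracts to $Y$ and its other fibers are smooth.

\begin{lemma}\label{LemPotential}
Let $\Omega$ be a smooth form of top degree on $\bar X$. If a distribution $v$ near $c$ satisfies $dd^cv=\bar\pi_*\Omega+e\delta_c$, then $v=e\log|t|+O(1)$.
\end{lemma}

\begin{proof}
Up to a harmonic function, $v(s)-e\log|s|$ equals $\int_N\log|t\circ\bar\pi-s|\,\Omega$. The plurisubharmonic functions $\log|t\circ\bar\pi-s|$, for $|s|\leqslant\varepsilon$, are uniformly bounded above near $N$, and no sequence of them tends to $-\infty$ on an open set. So they are bounded in $L^1(N)$ \cite[Theorem 3.2.12]{Hor}.
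\end{proof}

A \emph{correction} of $\alpha$ is a closed real $(p,p)$-current $T$ of order zero, supported on $Y$, such that the class of $\alpha-T$ vanishes near $Y$.

\begin{lemma}\label{LemCorrection}
A correction exists.
\end{lemma}

\begin{proof}
We first show that $\alpha$ is exact on $M$. Let $F$ be a fiber of $M$ over the circle. Since $[\alpha]|_F=0$, the Wang sequence shows that $[\alpha]|_M$ is the Gysin image of a class on $F$. For $y\in H^{2q-1}(M,\R)$, the number $\int_M\alpha\wedge y$ therefore depends only on $y|_F$. The local invariant cycle theorem \cite[6.2.9]{BBD} says that every monodromy invariant class on $F$ extends to $N$. So we may assume that $y$ extends to $N$, and then the integral vanishes by Stokes' theorem. Poincar\'e duality gives $[\alpha]|_M=0$.

It follows that $[\alpha]|_N$ comes from $H^{2p}(N,M)=H^{2p}_Y(\bar X)$. Thus there is a real class $\tau$ on $\bar X$ which vanishes on $\bar X\setminus Y$ and agrees with $[\alpha]$ on $Y$. Let $\iota:\tilde Y\to\bar X$ be a resolution of the components of $Y$. By \cite[8.2.2 and 8.2.8]{Del74}, the classes vanishing on $Y$ form a Hodge substructure of $H^{2p}(\bar X)$, and those vanishing on $\bar X\setminus Y$ form the image of $\iota_*$. Write $\tau=\iota_*\zeta$. Then the $(p,p)$-component of $[\alpha]-\iota_*\zeta$ also vanishes on $Y$. Take for $T$ the push-forward of a closed real form representing the $(p-1,p-1)$-component of $\zeta$.
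\end{proof}

\begin{proposition}\label{PropCurve}
Let $T$ be any correction of $\alpha$, and put $T\cdot\alpha'=\int T\wedge\alpha'$. Then
\begin{equation}\label{EqGrowth}
\pair{\alpha,\alpha'}(t)=-(T\cdot\alpha')\log|t|+O(1).
\end{equation}
Moreover, $\alpha$ and $\alpha'$ are exact on $M$, and if $\alpha=d\beta$ on $M$, then
\begin{equation}\label{EqLink}
\int_M\beta\wedge\alpha'=\int_N\alpha\wedge\alpha'-T\cdot\alpha'.
\end{equation}
\end{proposition}

\begin{proof}
Let $a$ be the harmonic form on $\bar X$ in the class of $\alpha-T$, and let $g=-2\pi\Lambda G(\alpha-T-a)$, computed on $\bar X$. Then
\[
\alpha=a+T+dd^cg,
\]
the current $g$ is smooth off $Y$ by elliptic regularity, and $a=db$ for a smooth form $b$ near $N$. Choose a correction $T'$ of $\alpha'$ and define $a',g',b'$ likewise. For $t\neq0$,
\[
\pair{\alpha,\alpha'}(t)=\int_{X_t}g\wedge\alpha'+\int_{X_t}a\wedge g'+\pair{a,a'}(t).
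\]
The forms $b,b'$ are bounded on $N$, and the fibers have constant volume. So the last term is bounded, by Lemma \ref{LemEnergy}. For the other two terms we have
\begin{align*}
dd^c\bar\pi_*(g\wedge\alpha')&=\bar\pi_*\big((\alpha-a)\wedge\alpha'\big)-(T\cdot\alpha')\delta_c,\\
dd^c\bar\pi_*(a\wedge g')&=\bar\pi_*\big(a\wedge(\alpha'-a')\big)-(T'\cdot a)\delta_c.
\end{align*}
Here $T'\cdot a=0$, since $a$ is exact near the support of $T'$. Lemma \ref{LemPotential} gives \eqref{EqGrowth}.

On $M$ we have $\alpha=d(b+d^cg)$ and $\alpha'=d(b'+d^cg')$. As $\alpha'$ is exact, the left side of \eqref{EqLink} does not depend on $\beta$. Take $\beta=b+d^cg$. This is a current near $N$, smooth near $M$, with $d\beta=\alpha-T$. So \eqref{EqLink} is Stokes' theorem.
\end{proof}

\subsection{Curvature}

We return to an arbitrary base. For a pair $(\alpha,\alpha')$, define a $(1,1)$-form on $S$ by
\[
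\Theta(\alpha,\alpha')=\pi_*(\alpha\wedge\alpha')-dd^c\pair{\alpha,\alpha'}.
\]
In Theorem \ref{ThmSlope} it equals $dd^cH$.

\begin{lemma}\label{LemPositive}
There are two pairs on the family $X\times_SX\to S$ whose forms $\Theta_1,\Theta_2$ are semipositive and satisfy $\Theta(\alpha,\alpha')+\Theta_1+\Theta_2\geqslant0$.
\end{lemma}

\begin{proof}
Choose any smooth real $\phi,\phi'$ on $X$, of pure type, such that $\omega=\alpha-dd^c\phi$ and $\omega'=\alpha'-dd^c\phi'$ vanish on the fibers. The function $\pi_*(\omega\wedge\phi')$ is zero, so
\[
\Theta(\alpha,\alpha')=\pi_*(\omega\wedge\alpha')=\pi_*(\omega\wedge\omega').
\]
Let $v$ be a local $(1,0)$ vector field on $S$, and lift it to a smooth $(1,0)$ vector field $\tilde v$ on $X$. The form $\theta=(\tilde v\lrcorner\,\omega)|_{X_s}$ has type $(p-1,p)$ and does not depend on the lift. It is closed: $d(\tilde v\lrcorner\,\omega)$ is the Lie derivative of $\omega$, which vanishes on fibers because the flows of the real and imaginary parts of $\tilde v$ permute the fibers. Define $\theta'$ likewise. Contracting $\omega\wedge\omega'$ with $\tilde v$ and its conjugate, we obtain
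\begin{equation}\label{EqCurvature}
-i\,\Theta(\alpha,\alpha')(v,\bar v)=-2\im\int_{X_s}\theta\wedge\overline{\theta'}.
\end{equation}
This is at least $-\|\theta\|^2-\|\theta'\|^2$, where $\|\cdot\|$ now denotes the $L^2$ norm of the harmonic representative. By symmetry, it suffices to find a pair with $-i\Theta_1(v,\bar v)=2\|\theta\|^2$.

For $x,y\in H^{2p-1}(X_s)$ with Lefschetz decompositions $x=\sum\kappa^jx_j$ and $y=\sum\kappa^jy_j$, put
\[
Q(x,y)=\sum_jc_j\int_{X_s}\kappa^{\,n-2p+1+2j}\wedge x_j\wedge y_j.
\]
By Weil's formula for the Hodge star, there are real constants $c_j$, depending only on $n,p,j$, such that $iQ(x,\bar x)=\|x\|^2$ on $H^{p-1,p}(X_s)$. The form $Q$ is real and flat in $s$, and it pairs $H^{a,b}$ only with $H^{b,a}$. By the K\"unneth formula and Poincar\'e duality,
\[
Q(x,y)=\int_{X_s\times X_s}p_1^*x\wedge p_2^*y\wedge\Psi_s
\]
for a flat family of real classes $\Psi_s$ of type $(2q-1,2q-1)$.

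Choose a smooth projective compactification of $X\times_SX$ mapping to $\bar X\times_{\bar S}\bar X$. The global invariant cycle theorem \cite[4.1.1]{Del71} says that a flat family of classes on the fibers comes from a class on this compactification. Taking a Hodge component, we find there a closed real $(2q-1,2q-1)$-form $\Psi$ inducing every $\Psi_s$. Then $(p_1^*\alpha,\ p_2^*\alpha\wedge\Psi)$ is a pair. Its form $\Theta_1$ can be computed from $p_1^*\omega$ and $p_2^*\omega\wedge\Psi$, so \eqref{EqCurvature} gives $-i\Theta_1(v,\bar v)=-2\im Q(\theta,\bar\theta)=2\|\theta\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSlope}}

\subsubsection*{A homotopy invariant}

For a smooth loop $\gamma$ in $P\cap S$, let $M_\gamma$ be the pull-back of $X$ to the circle. If $\alpha$ and $\alpha'$ are exact on $M_\gamma$, write $\alpha=d\beta$ and put
\[
\ell(\gamma)=\int_{M_\gamma}\beta\wedge\alpha'-\int_\gamma d^cu.
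\]
This does not depend on $\beta$. If a cylinder $A$ is a homotopy from $\gamma$ to another loop, then the pull-back $M_A$ retracts to $M_\gamma$, so we can choose $\beta$ on all of $M_A$. By Stokes' theorem, the values of $\ell$ at the two ends differ by $\int_{M_A}\alpha\wedge\alpha'-\int_Add^cu=0$. Thus $\ell(\gamma)$ depends only on the class of $\gamma$ in $\pi_1(P\cap S)=\Z^r$.

\subsubsection*{Growth along an arc}

For large $k$, the form $k\kappa^{n+1}+\alpha\wedge\alpha'$ is positive on all complex tangent $(n+1)$-planes of $\bar X$, so its push-forward is a positive current. Hence $u$ is a difference of two plurisubharmonic functions on $P$, both smooth on $P\cap S$.

Let $f$ be an arc centered in $P$. Pull $\alpha,\alpha'$ back to a smooth projective compactification of $X\times_SC$ which maps to $\bar X$ and $\bar C$, and use the notation of \S\ref{SecCurve} for this pair over $C$. Near $c$, the function $f^*u$ is a difference of subharmonic functions. So $dd^cf^*u$ is a measure, and it agrees with $\bar\pi_*(\alpha\wedge\alpha')$ away from $c$. Let $e$ be its mass at $c$, and let $\gamma$ be the image of the circle $|t|=\varepsilon$. Lemma \ref{LemPotential} and Stokes' theorem give
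\[
f^*u=e\log|t|+O(1),\qquad\int_\gamma d^cu=e+\int_N\alpha\wedge\alpha'.
\]
Comparing these with \eqref{EqGrowth} and \eqref{EqLink}, we get
\[
H(f(t))=(e+T\cdot\alpha')\log|t|+O(1)=-\ell(\gamma)\log|t|+O(1).
\]
The class of $\gamma$ is $m(f)$, so $\ell(\gamma)$ is a function $\mu(m(f))$ of the contact orders. Every $m\in\Z^r_{\geqslant0}$ occurs. Indeed, for $w$ in the unit torus of $\CC^r$, the map
\[
f_{w,m}(t)=(w_1t^{m_1},\dots,w_rt^{m_r},0,\dots,0)
\]
is a branch of an algebraic curve, because the coordinates are \'etale.

\subsubsection*{Continuity}

It remains to extend $\mu$ to $\R^r_{\geqslant0}$. Let $H_1,H_2$ be functions attached, as in the theorem, to the two pairs of Lemma \ref{LemPositive}. Then $H$ is the difference of the plurisubharmonic functions $H+H_1+H_2$ and $H_1+H_2$. By the previous step, each of them has a growth rate depending only on $m(f)$. This is the only other property we will use, so we may assume that $H$ is plurisubharmonic.

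For $x\in\R^r_{\geqslant0}$, let $\chi(x)$ be the mean of $H$ over the torus given by $|z_i|=e^{-x_i}$ for $i\leqslant r$ and $z_i=0$ for $i>r$. It is a continuous convex function. Hence
\[
\chi_\infty(x)=\lim_{\lambda\to\infty}\frac{\chi(\lambda x)-\chi(0)}{\lambda}\in(-\infty,+\infty]
\]
is an increasing limit, and it is convex, homogeneous and lower semicontinuous.

Fix $m\in\Z^r_{\geqslant0}$, and let $\chi_w(\lambda)$ be the mean of $H\circ f_{w,m}$ over $|t|=e^{-\lambda}$. This function is convex and equals $\mu(m)\lambda+O(1)$. So $(\chi_w(\lambda)-\chi_w(0))/\lambda$ increases to $\mu(m)$ for every $w$. The mean of $\chi_w(\lambda)$ over $w$ is $\chi(\lambda m)$, and monotone convergence gives $\chi_\infty(m)=\mu(m)$.

In particular $\chi_\infty$ is finite on the basis vectors, so $\chi_\infty(x)\leqslant K|x|$ for some $K\geqslant0$. Let $y\to x$ in $\R^r_{\geqslant0}$, and let $0<\delta<1$. Eventually $y-(1-\delta)x\in\R^r_{\geqslant0}$, and then
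\[
\chi_\infty(y)\leqslant(1-\delta)\chi_\infty(x)+K|y-(1-\delta)x|.
\]
Letting $y\to x$ and then $\delta\to0$ shows that $\chi_\infty$ is also upper semicontinuous. It is the required extension of $\mu$. \qed

\section{Adelic line bundles and curves}\label{SecAdelic}

\subsection{Adelic divisors}

We recall the definitions from \cite[\S\S2.4--2.5]{YZ}. A \emph{model divisor} on $S$ is a $\Q$-Cartier divisor on a projective compactification of $S$ whose restriction to $S$, called its integral part, has integer coefficients. It is identified with its pull-backs to higher compactifications. An \emph{adelic divisor} $E$ is the limit of a sequence of model divisors $E_i$ with
\[
-\varepsilon_iB\leqslant E_i-E_j\leqslant\varepsilon_iB\quad(j\geqslant i),\qquad\varepsilon_i\to0.
\]
The group $\tPic(S/\CC)$ is the quotient of the group of adelic divisors by the divisors of rational functions. For an arc $f$ not contained in the support of the integral part, put $\ord_f(E)=\lim_i\ord_c(f^*E_i)$.

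Let $B_1,\dots,B_k$ be the components of $B$. After blowing up strata, we assume from now on that every intersection $B_I=\bigcap_{i\in I}B_i$ is connected or empty. Let $\Sigma\subset\R^k$ be the union of the cones $\R^I_{\geqslant0}$ with $B_I\neq\emptyset$. We regard $m(f)=(\ord_fB_i)_i$ as a point of $\Sigma$.

\begin{lemma}\label{LemCone}
Let $\mu:\Sigma\to\R$ be continuous and homogeneous of degree one. There is an adelic divisor $E$ with zero integral part such that $\ord_f(E)=\mu(m(f))$ for every arc $f$.
\end{lemma}

\begin{proof}
Let $V$ be the $\Q$-vector space of those $\mu$ for which a model divisor $E$ works. It contains the coordinate functions. It is closed under minima. To see this, we scale and add a multiple of $B$ to reduce to effective Cartier divisors $E_1,E_2$ on one compactification, and then take the exceptional divisor of the blow-up of the ideal $\OO(-E_1)+\OO(-E_2)$.

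By the lattice form of the Stone--Weierstrass theorem, $V$ is dense in the continuous functions on the compact set $\Sigma\cap\{\sum x_i=1\}$. Choose $\mu_i\in V$ converging uniformly to $\mu$ there, with divisors $E_i$. Then $|\ord_f(E_i-E_j)|\leqslant\varepsilon_i\ord_f(B)$ for all arcs and all $j\geqslant i$, where $\varepsilon_i\to0$. On a smooth compactification carrying $E_i$ and $E_j$, apply this to an arc transversal to a boundary component at a general point. We get $-\varepsilon_iB\leqslant E_i-E_j\leqslant\varepsilon_iB$, and we take $E=\lim E_i$.
\end{proof}

\subsection{Restriction to curves}

On a smooth curve $C$, an adelic divisor is an $\R$-divisor on $\bar C$ with integer coefficients on $C$. Let $\bar L$ be a holomorphic line bundle on $C$ with a smooth metric. Suppose that it has a meromorphic section $\sigma$ such that
\[
-\log\|\sigma\|=-a_c\log|t|+O(1),\qquad a_c\in\R,
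\]
at every $c\in\bar C$. The \emph{Lear extension} of $\bar L$ is then the class of $\sum a_c[c]$ in $\tPic(C/\CC)$. The quotient of two such sections has moderate growth, so it is a rational function. The class is therefore well defined and additive in $\bar L$.

This agrees with Lear's definition: if $\bar L^{\otimes k}$ extends to a continuously metrized line bundle on $\bar C$, then $\sigma^k$ is a rational section of it with divisor $k\sum a_c[c]$. Moreover, the class and the metric together form a metrized adelic line bundle, which is how \cite[Theorem 6.5]{Son} phrases compatibility. Indeed, approximating $a_c$ by rational numbers and cutting off the bounded term close to $c$ changes $-\log\|\sigma\|$ by at most an arbitrarily small multiple of $-\log|t|$.

\begin{lemma}\label{LemDetect}
An element of $\tPic(S/\CC)$ is zero if its pull-back under every morphism from a smooth curve is zero.
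\end{lemma}

\begin{proof}
We may assume $d=\dim S\geqslant2$. Represent the element by $E=\lim E_i$, with $E_i$ on a smooth compactification $S_i$ dominating $\bar S$. The push-forwards of the $E_i$ to $\bar S$ converge to an $\R$-divisor $D=\tr_{\bar S}E$. We claim that $D$ is principal.

Let $\bar C$ be the intersection of very general members of very ample systems $|A_1|,\dots,|A_{d-1}|$ on $\bar S$. It meets $B$ transversally. It also avoids the countably many subsets of codimension at least two over which some $S_i\to\bar S$ is not an isomorphism. So the pull-back of $E$ to $\bar C\cap S$ is $D|_{\bar C}$, and this divisor is principal by hypothesis. Hence $D$ has integer coefficients and $D\cdot A_1\cdots A_{d-1}=0$. By multilinearity this equality holds for all divisors $A_j$, so $c_1(D)=0$ in $H^2(\bar S,\R)$ by the Hodge index theorem. Thus $\OO(D)$ is given by a unitary character of $\pi_1(\bar S)$. The character is trivial on $\pi_1(\bar C)$, which surjects onto $\pi_1(\bar S)$ by the Lefschetz theorem. This proves the claim.

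Write $D=\dv(\xi)$. The same argument on $S_i$ shows that $\tr_{S_i}E$ is principal. Its push-forward is $D$, so it also equals $\dv(\xi)$. The Cauchy condition now gives $-\varepsilon_iB\leqslant E_i-\dv(\xi)\leqslant\varepsilon_iB$ on $S_i$. Hence $E=\dv(\xi)$.
\end{proof}

\section{Beilinson--Bloch height}

\subsection{Archimedean height pairing}

Let $Z,W$ be disjoint homologically trivial cycles of codimensions $p,q$ on a smooth projective variety of dimension $n$. Their archimedean height is $\pair{Z,W}_{\mathrm{ar}}=\int_Wg$, where the current $g$ is smooth off $|Z|$ and satisfies $dd^cg+\delta_Z=0$.

Hain's bundle $\bar L_{Z,W}$ is the pull-back of the metrized Poincar\'e bundle by the two normal functions. It is a holomorphic line bundle on $S$ with a smooth metric. We use two properties of it \cite[\S\S3.3--3.4]{Hai90}; the second also fixes our sign convention.
\begin{enumerate}
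\item[(H1)] Its isometry class depends only on the Chow classes of $Z$ and $W$, is bilinear, and commutes with base change.
\item[(H2)] Over an open set where $Z,W$ are flat with disjoint supports, it has a nowhere vanishing holomorphic section $\sigma$ with $-\log\|\sigma(s)\|=\pair{Z_s,W_s}_{\mathrm{ar}}$.
\end{enumerate}
Homological triviality is meant in the sense required by Hain's construction. Beyond (H1) and (H2), we use only vanishing in real cohomology.

Let $\bar\pi:\bar X\to\bar S$ extend $\pi$, with $\bar X$ smooth and projective. By Chow's moving lemma, the classes $Z,W$ extend to cycles $\CZ,\CW$ on $\bar X$ which meet properly. Put $D=\bar\pi_*(\CZ\cdot\CW)$, a divisor on $\bar S$.

\begin{proposition}\label{PropHain}
There are a pair $(\alpha,\alpha')$ representing the classes of $\CZ,\CW$, and a distribution $u$ on $\bar S$ with $dd^cu+\delta_D=\bar\pi_*(\alpha\wedge\alpha')$, such that $\bar L_{Z,W}$ is isometric to $\OO(D)|_S$ with the metric
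\[
-\log\|1\|=h:=u-\pair{\alpha,\alpha'}.
\]
Over the open set $U\subset S$ where $\CZ,\CW$ are flat with disjoint supports, $h(s)=\pair{\CZ_s,\CW_s}_{\mathrm{ar}}$.
\end{proposition}

\begin{proof}
We use the calculus of Green forms of logarithmic type \cite[\S\S1.3 and 2.1]{GS}. There are such forms $g,g'$ for which $\alpha=dd^cg+\delta_{\CZ}$ and $\alpha'=dd^cg'+\delta_{\CW}$ are smooth and real. They restrict to Green forms on every smooth fiber meeting the cycles properly, and
\[
dd^c(g\wedge\delta_{\CW}+\alpha\wedge g')+\delta_{\CZ\cdot\CW}=\alpha\wedge\alpha'.
\]
Take $u=\bar\pi_*(g\wedge\delta_{\CW}+\alpha\wedge g')$. It satisfies the stated equation, whose right side is smooth on $S$. So $h$ defines a smooth metric on $\OO(D)|_S$.

The set $U$ is dense, since $\dim(|\CZ|\cap|\CW|)<\dim S$. For $s\in U$, write $\alpha=dd^c\phi$ on $X_s$. As $\delta_{\CW_s}=\alpha'-dd^cg'$ on $X_s$,
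\[
\pair{\CZ_s,\CW_s}_{\mathrm{ar}}=\int_{\CW_s}(g-\phi)=\int_{\CW_s}g+\int_{X_s}\alpha\wedge g'-\pair{\alpha,\alpha'}(s).
\]
By Fubini's theorem this equals $h(s)$ for almost all $s\in U$. It does so for all $s\in U$, since the left side is continuous by (H2). Thus $1\mapsto\sigma$ is a holomorphic isometry over $U$. Both metrics are continuous on $S$, so this map and its inverse extend to $S$ by Riemann's extension theorem.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}\label{SecProof}

Cover $\bar S$ by charts on which $D$ has an equation $\xi$. In such a chart, $\xi^{-1}$ is a frame of $\OO(D)$, and
\[
-\log\|\xi^{-1}\|=(u+\log|\xi|)-\pair{\alpha,\alpha'}
\]
is a function to which Theorem \ref{ThmSlope} applies. Its growth rate along an arc does not depend on the frame.

The arcs with a given contact vector, of support $I$, have their centers in the connected manifold $B_I\setminus\bigcup_{j\notin I}B_j$. By Theorem \ref{ThmSlope}, their rate is a locally constant function of the center, so it is constant. Hence the functions $\mu$ of the charts glue to a continuous homogeneous function on $\Sigma$. Let $E$ be the adelic divisor given by Lemma \ref{LemCone}, and define
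\[
\tilde L_{Z,W}=\OO(D+E).
\]

Let $f:C\to S$ be any morphism from a smooth curve, and let $\sigma$ be a nonzero rational section of the pull-back of $\OO(D)$ to $\bar C$. Writing $\sigma$ in the frames above, we find at every $c\in\bar C$ that
\[
-\log\|\sigma\|=-\big(\ord_c\sigma+\ord_f(E)\big)\log|t|+O(1).
\]
In other words,
\begin{equation}\label{EqCharacter}
f^*\tilde L_{Z,W}\text{ is the Lear extension of }f^*\bar L_{Z,W}\text{ for every }f:C\to S.
\end{equation}
By Lemma \ref{LemDetect}, at most one element of $\tPic(S/\CC)$ has this property. Together with (H1), this shows that $\tilde L_{Z,W}$ is independent of all choices, is bilinear, and satisfies (1). Taking $f$ to be the identity gives (2). Conversely, (1) and (2) imply \eqref{EqCharacter}, which proves uniqueness.

For (3), we may take $S=U$ by (1). Blow up the scheme-theoretic intersection of the closures of $|Z|$ and $|W|$ in $\bar X$, and resolve singularities. This leaves $X$ unchanged and makes the closures disjoint. Use these closures as $\CZ,\CW$. Then $D=0$ and $h(s)=\pair{Z_s,W_s}_{\mathrm{ar}}$ on $S$, so the divisor $E$ constructed above has the required property. \qed

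\subsection{Comparison with the geometric height}

Let $\dim S=1$, and let $CH^p(\bar X)^0$ be the group of classes whose rational cohomology class vanishes near every fiber of $\bar\pi$. If $Z$ extends to $\tilde Z\in CH^p(\bar X)^0$, the geometric Beilinson--Bloch height of $Z$ and $W$ is $\deg(\tilde Z\cdot\bar W)$, where $\bar W$ is the closure of $W$. If the cycles $Z,W$ are flat and disjoint, represent $\tilde Z$ by a cycle restricting to $Z$. The local height $\pair{Z,W}_{c,\mathrm{na}}$ is then the degree of the part of the refined product $\tilde Z\cdot\bar W$ over $c$. The following contains \cite[Theorem 1.6]{Son}, and it gives \cite[Corollary 1.7]{Son} by functoriality.

\begin{theorem}\label{ThmBB}
Suppose that $Z$ extends to $\tilde Z\in CH^p(\bar X)^0$. Then $\deg\tilde L_{Z,W}$ is the geometric Beilinson--Bloch height of $Z$ and $W$. If $Z,W$ are flat with disjoint supports, then at each $c\in\bar S\setminus S$,
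\[
\pair{Z_t,W_t}_{\mathrm{ar}}=-\pair{Z,W}_{c,\mathrm{na}}\log|t|+O(1).
\]
\end{theorem}

\begin{proof}
Moving $Z$ and shrinking $S$ changes neither the degree nor the height. So the first statement follows from the second by summing over $c$.

Modify $\bar X$ as in the proof of (3), so that the closures $\CZ,\CW$ are disjoint, and replace $\tilde Z$ by its refined pull-back. By the projection formula the local heights do not change. Write $\tilde Z=\CZ+\sum_cV_c$, with $V_c$ supported over $c$. Then $\pair{Z,W}_{c,\mathrm{na}}=\deg(V_c\cdot\CW)$, and $T=-\delta_{V_c}$ is a correction of the form $\alpha$ of Proposition \ref{PropHain}. Since $D=0$, the function $u$ is bounded, by Lemma \ref{LemPotential}. Now \eqref{EqGrowth} gives
\[
h(t)=(T\cdot\alpha')\log|t|+O(1)=-\deg(V_c\cdot\CW)\log|t|+O(1).\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 6.7]{Son} the error term is also said to be harmonic. We do not assert this, and it fails in general, because $dd^ch=\Theta(\alpha,\alpha')$ on the punctured disc. For example, on a non-isotrivial elliptic surface, let $Z$ and $W$ both be linearly equivalent to the difference of a non-torsion section and the zero section. Then $\Theta$ is a nonzero multiple of the Betti form of that section, which vanishes on no open set.
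\end{remark}

\begin{thebibliography}{BBHJ}

\bibitem[Bei]{Bei} A. Beilinson, \emph{Height pairing between algebraic cycles}, in $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 1--25.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Blo]{Blo} S. Bloch, \emph{Height pairings for algebraic cycles}, J. Pure Appl. Algebra 34 (1984), 119--145.

\bibitem[BBHJ]{BBHJ} A. M. Botero, J. I. Burgos Gil, D. Holmes and R. de Jong, \emph{Rings of Siegel--Jacobi forms of bounded relative index are not finitely generated}, arXiv:2203.14583.

\bibitem[BP]{BP} P. Brosnan and G. Pearlstein, \emph{Jumps in the Archimedean height}, Duke Math. J. 168 (2019), 1737--1842.

\bibitem[Cao]{Cao} J. Cao, \emph{The Archimedean height pairing for differential forms on degeneration of Riemann surfaces}, arXiv:2603.04802.

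\bibitem[Che]{Che} Z. Chen, \emph{Degeneration of the archimedean height pairing of algebraically trivial cycles}, arXiv:2512.22788.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Del74]{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem[Gub]{Gub} W. Gubler, \emph{Local heights of subvarieties over non-archimedean fields}, J. Reine Angew. Math. 498 (1998), 61--113.

\bibitem[Hai90]{Hai90} R. Hain, \emph{Biextensions and heights associated to curves of odd genus}, Duke Math. J. 61 (1990), 859--898.

\bibitem[Hai13]{Hai13} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in Handbook of moduli, Vol. I, International Press, 2013, 527--578.

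\bibitem[H\"or]{Hor} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.

\bibitem[Kis]{Kis} C. O. Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994), 173--197.

\bibitem[Lea]{Lea} D. Lear, \emph{Extensions of normal functions and asymptotics of the height pairing}, PhD thesis, University of Washington.

\bibitem[Nak]{Nak} Y. Nakayama, \emph{Asymptotics of local height pairing without Hodge conjecture}, arXiv:2610.30574.

\bibitem[Pea]{Pea} G. Pearlstein, \emph{$\mathrm{SL}_2$-orbits and degenerations of mixed Hodge structure}, J. Differential Geom. 74 (2006), 1--67.

\bibitem[Son]{Son} Y. Song, \emph{Parametrization of geometric Beilinson--Bloch heights via adelic line bundles}, arXiv:2406.19912.

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\end{thebibliography}

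\end{document}
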